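\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Lattice conjecture for $Q$}

\title[Minkowski content of lattice self-similar sets]{Lapidus' lattice conjecture fails for a dense set of norms in every dimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapidus conjectured that a lattice self-similar set of non-integer dimension with the open set condition is never Minkowski measurable. This is true on the line. We consider the statement with the Euclidean ball replaced by a convex body $Q$, and show that in every dimension $n\ge2$ it is false for a dense set of $C^\infty$ bodies $Q$. The structuring element may be lower-dimensional, as long as its dimension is at least two. The self-similar sets are generated by homotheties, and their dimension can be prescribed in a dense subset of $(n-1,n)$. In particular, there are smooth, strictly convex norms on the plane, arbitrarily close to the Euclidean norm, in which a lattice self-similar carpet of dimension $\log3/\log2$ is Minkowski measurable.
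\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^n$ be compact and let $Q\subset\R^n$ be compact and convex. With $\oplus$ denoting Minkowski addition and $\lambda_n$ Lebesgue measure, the $D$-dimensional \emph{$Q$-Minkowski content} of $E$ is
\begin{equation}\label{eq:def}
\cM^D_Q(E)=\lim_{r\to0_+}\frac{\lambda_n(E\oplus rQ)}{r^{n-D}} .
\end{equation}
We call $E$ \emph{$Q$-Minkowski measurable} if, for some $D$, this limit exists in $(0,\infty)$. When the structuring element $Q$ is the unit ball of a norm, this is Minkowski measurability in the corresponding normed space. The Euclidean ball $B^n$ gives the classical notion.

For boundaries of sets of finite perimeter, the shape of $Q$ has little influence on the existence of the limit. If the isotropic outer Minkowski content of a set equals its perimeter, then its outer content exists for all full-dimensional convex bodies, by Chambolle, Lisini and Lussardi \cite{CLL}, and even for all nonempty compact structuring elements, by Kiderlen and Rataj \cite{KR}. The paper \cite{KR}, which is our starting point, also shows that the content can exist for lower-dimensional $Q$ when the isotropic one does not. Rectifiable sets of higher codimension are treated by Fry\v s \cite{Fr26}.

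For non-integer $D$, the central existence problem concerns self-similar sets with the open set condition. Such a set is called \emph{lattice} if its contraction ratios are integer powers of a single number. Lapidus \cite[Conjecture~3]{La} conjectured that, for $n-1<D<n$, a self-similar set is Minkowski measurable exactly when it is not lattice. Gatzouras \cite{Ga} proved that nonlattice sets are measurable. What remains is the case $Q=B^n$ of the following statement.

\begin{conjecture}
No lattice self-similar set in $\R^n$ with the open set condition and with dimension in $(n-1,n)$ is $Q$-Minkowski measurable.
\end{conjecture}

For $n=1$ this was proved by Kombrink and Winter \cite{KW}, completing work of Lapidus, Falconer \cite{Fa} and others. For $n\ge2$ and $Q=B^n$, Kombrink, Pearse and Winter \cite{KPW} proved it when the parallel volume inside a suitable generator is piecewise polynomial. Freiberg and Lippold \cite{FL} proved it for a family of planar dusts, by locating a jump in the second derivative of the parallel volume. In the anisotropic case, Fry\v s \cite{Fr25} showed that the Sierpi\'nski gasket is not $Q$-Minkowski measurable for any planar convex body $Q$.

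We show that the statement is false for a dense set of structuring elements as soon as $n\ge2$. Let $Q_0\subset\R^n$ be any compact convex set of dimension at least two, and let $b$ and $N$ be integers with $2\le b<N<b^2$. Theorem~\ref{thm:main} provides a convex set $Q$ with $C^\infty$ relative boundary, arbitrarily close to $Q_0$, and a lattice self-similar set $F$ with the open set condition such that
\begin{equation}\label{eq:result}
\cM^D_Q(F)\ \text{ exists in }(0,\infty),\qquad D=n-2+\frac{\log N}{\log b}.
\end{equation}
If $Q_0$ is origin-symmetric, so is $Q$. In the plane, $Q$ is also strictly convex (Theorem~\ref{thm:plane}). The set $F$ is generated by homotheties, so it is self-similar with respect to every norm. Hence the lattice conjecture holds in all $n$-dimensional normed spaces if and only if $n=1$ (Corollary~\ref{cor}).

We do not decide the case $Q=B^n$, for which Lapidus posed the conjecture. Our result shows that $B^n$ is a limit, in the Hausdorff metric, of smooth unit balls for which it fails. So it cannot be proved by an argument that applies to all smooth norms close to the Euclidean one in this metric.

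The closest earlier results of this kind are due to Kesseb\"ohmer and Kombrink \cite{KK} and to Freiberg and Kombrink \cite{FK}, who found Minkowski measurable \emph{nonlinear} images of lattice self-similar sets. As in those papers, we use the freedom to choose a function in order to remove a periodic oscillation. Here the set stays exactly self-similar, and the function describes an arc of $\partial Q$.

The main obstacle is that every hole of a planar carpet causes a jump in the second derivative of $r\mapsto\lambda_2(F\oplus rQ)$ at the radius where the hole is filled. All these jumps have the same sign. We construct L-shaped holes that have, at a smaller radius, a larger jump of the opposite sign. A closed chain of such holes, winding around the multiplicative period, cancels all jumps. Further holes make the remaining smooth oscillation small, and a perturbation of $\partial Q$, found by solving a linear equation, removes it exactly.

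Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:holes} we compute the contribution of single holes. Section~\ref{sec:carpets} gives a measurability criterion for carpets and shows that any finite list of rational holes occurs in a carpet of prescribed dimension. The planar construction is carried out in Section~\ref{sec:plane} and extended to higher dimensions in Section~\ref{sec:higher}. Section~\ref{sec:examples} contains two examples.

\section{Notation and Preliminaries}\label{sec:prelim}

A \emph{convex body} is a compact convex set with interior points, and closeness of convex bodies refers to the Hausdorff metric. Translating $Q$ does not change $\lambda_n(E\oplus rQ)$. We write $U=[0,1]^2$, and $\delta_t$ denotes the unit point mass at $t$.

Integers $2\le b<N<b^2$ are fixed throughout, and
\[
d=\log N/\log b\in(1,2).
\]
The multiplicative group $\T=(0,\infty)/b^{\Z}$ is a circle with Haar measure $dt/t$. Its characters are $t\mapsto t^{i\theta}$ with $\theta\in(2\pi/\log b)\Z$. Densities of measures on $\T$ are taken with respect to $dt/t$, and a measure with constant density is called \emph{uniform}.

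\subsection{Self-similar sets}
Finitely many contracting similarities $S_i$ determine a unique nonempty compact set $F=\bigcup_iS_iF$. They satisfy the \emph{open set condition} if there is a nonempty bounded open set $O$ whose images $S_iO$ are disjoint subsets of $O$. In that case the dimension $D$ of $F$ is given by $\sum_ir_i^D=1$, where $r_i$ is the ratio of $S_i$; see \cite{Hu}. For a word $w$ we write $S_w$ for the corresponding composition and $r_w$ for its ratio.

All our similarities are homotheties $x\mapsto b^{-k}x+v$ with integers $k\ge1$. This class of maps, the open set condition and the existence of a positive finite limit in \eqref{eq:def} are preserved when one invertible linear map is applied to both $F$ and $Q$. We may therefore choose linear coordinates freely.

\subsection{Normalized bodies}\label{sub:norm}
In the plane we work with a translate $K$ of $-Q$. We call $K$ \emph{normalized} if $K\subset U$ and $K$ meets all four sides of $U$. A point of a $C^\infty$ curve is \emph{flat} if the curve has contact of infinite order with its tangent there. We call $K$ \emph{admissible} if it is normalized and strictly convex, its boundary is $C^\infty$, and its four points on $\partial U$ are flat.

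Let $K$ be admissible. It touches the coordinate axes at $(0,\bar y)$ and $(\bar x,0)$, where $0<\bar x,\bar y<1$. Let $\Gamma$ be the open lower left arc of $\partial K$ between these points. We write
\[
C=K\oplus[0,\infty)^2=\{x\ge0,\ y\ge f(x)\}=\{y\ge0,\ x\ge g(y)\}.
\]
The functions $f$ and $g$ are convex and nonincreasing, and they are $C^\infty$ on $(0,\infty)$. They vanish on $[\bar x,\infty)$ and $[\bar y,\infty)$, respectively, and they are inverse to each other along $\Gamma$. For $P=(x,y)\in\Gamma$ we put $m(P)=-f'(x)=-1/g'(y)>0$.

The same objects for the mirror image of $K$ under $(x,y)\mapsto(1-x,y)$ are denoted by $\tilde\Gamma,\tilde f,\tilde g,\tilde m$. They describe the lower right arc of $\partial K$.

\section{Contributions of single holes}\label{sec:holes}

A \emph{hole} is a translate of a square $(0,\tau)^2$, of an L-shape
\begin{equation}\label{eq:L}
\big((-p_1,\alpha)\times(-p_2,\beta)\big)\setminus(-\infty,0]^2,\qquad p_1,p_2,\alpha,\beta>0,
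\end{equation}
or of the mirror image of such an L-shape in the vertical axis. A hole is \emph{rational} if its vertices have rational coordinates. For an admissible body $K$ and a hole $H$, put
\[
a_H(s)=\lambda_2\{z:\ z+K\subset sH\},\qquad s>0 .
\]
This function vanishes for small $s$, and $s^{-2}a_H(s)\to\lambda_2(H)$ as $s\to\infty$.

We call $H$ \emph{regular} if the distributional derivative $\mu_H=a_H'''$ is a finite signed measure with compact support in $(0,\infty)$. In this case, let $\nu_H$ be the image of $t^{2-d}\mu_H(dt)$ on $\T$. Since $a_{\tau H}(s)=a_H(\tau s)$, dilates of regular holes are regular, and
\begin{equation}\label{eq:scale}
\nu_{\tau H}(B)=\tau^d\,\nu_H(\tau B)\qquad\text{for Borel sets }B\subset\T .
\end{equation}

For a square of side $\tau$ we have $a_H(s)=(\tau s-1)_+^2$, and so
\begin{equation}\label{eq:square}
\mu_H=2\tau^2\delta_{1/\tau}.
\end{equation}

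Now let $H$ be the L-shape \eqref{eq:L}. The set $z+K$ misses $(-\infty,0]^2$ exactly when $-z\notin C$. Since $K$ is normalized, it follows that
\[
a_H(s)=\lambda_2(R_s\setminus C),\qquad R_s=(1-\alpha s,\,p_1s)\times(1-\beta s,\,p_2s).
\]
Let $\Phi(x,y)$ be the area of $C\cap\big((-\infty,x)\times(-\infty,y)\big)$. Whenever $R_s\neq\emptyset$,
\begin{equation}\label{eq:four}
\begin{split}
a_H(s)=\lambda_2(R_s)&-\Phi(p_1s,p_2s)+\Phi(1-\alpha s,p_2s)\\
&+\Phi(p_1s,1-\beta s)-\Phi(1-\alpha s,1-\beta s),
\end{split}
\end{equation}
and $\lambda_2(R_s)$ is a quadratic polynomial in $s$.

The function $\Phi$ vanishes outside $\inter C$. In $\inter C$ it satisfies $\Phi_x=y-f(x)$ and $\Phi_y=x-g(y)$. Suppose that the point $(x,y)$ moves with constant velocity $(v_1,v_2)$, and put $\varphi(s)=\Phi(x(s),y(s))$. While the point is in $\inter C$,
\begin{equation}\label{eq:third}
\varphi''=-v_1^2f'(x)+2v_1v_2-v_2^2g'(y),\qquad
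\varphi'''=-v_1^3f''(x)-v_2^3g''(y).
\end{equation}
If the point crosses $\Gamma$ at $P$, then $\varphi$ and $\varphi'$ are continuous there. The limit of $\varphi''$ is zero from outside $C$, and from inside it is
\begin{equation}\label{eq:jump}
\big(m(P)v_1+v_2\big)^2/m(P).
\end{equation}

We use two kinds of L-shapes. The first kind will cancel atoms.

\begin{lemma}\label{lem:three}
Let $P_i=(x_i,y_i)$, $i=0,1,2$, be flat points of $\Gamma$ with $x_1<x_0<x_2$ and
\begin{equation}\label{eq:pos}
y_1(1-x_0)>y_0(1-x_1),\qquad x_2(1-y_0)>x_0(1-y_2).
\end{equation}
Put $m_i=m(P_i)$ and
\[
\alpha=1-x_0,\quad \beta=1-y_0,\quad s_1=\frac{1-x_1}{\alpha},\quad s_2=\frac{1-y_2}{\beta},\quad p_1=\frac{x_2}{s_2},\quad p_2=\frac{y_1}{s_1}.
\]
Then $s_1,s_2>1$, the L-shape $L=L(P_0,P_1,P_2)$ given by \eqref{eq:L} is regular, and
\[
\mu_L=J_0\delta_1-J_1\delta_{s_1}-J_2\delta_{s_2}+\rho(s)\,ds ,
\]
where
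\begin{equation}\label{eq:J}
J_0=\frac{(m_0\alpha+\beta)^2}{m_0},\qquad
J_1=\frac{(m_1\alpha-p_2)^2}{m_1},\qquad
J_2=\frac{(m_2p_1-\beta)^2}{m_2}.
\end{equation}
The function $\rho$ belongs to $C_c^\infty(0,\infty)$ and is given by
\begin{equation}\label{eq:rho}
\begin{split}
\rho(s)={}&\alpha^3f''(1-\alpha s)\,1_{(1,s_1)}(s)+\beta^3g''(1-\beta s)\,1_{(1,s_2)}(s)\\
&+p_2^3g''(p_2s)\,1_{(s_1,\infty)}(s)+p_1^3f''(p_1s)\,1_{(s_2,\infty)}(s).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $s_1,s_2>1$ because $x_1<x_0$ and $y_2<y_0$. Condition \eqref{eq:pos} says that $p_2>y_0$ and $p_1>x_0$. Hence $R_1$ is a nonempty rectangle whose lower left corner is $P_0$ and whose other corners lie in $\inter C$. For $s\le1$ we have $R_s\subset R_1\subset C$, so $a_L(s)=0$. Formula \eqref{eq:four} holds on a neighbourhood of $[1,\infty)$.

As $s$ increases from $1$, the upper right corner of $R_s$ stays in $\inter C$. The lower left corner leaves $C$ through $P_0$ at $s=1$. The upper left corner leaves through $P_1$ at $s=s_1$, and the lower right corner leaves through $P_2$ at $s=s_2$. By convexity, none of them returns. Inserting \eqref{eq:third} and \eqref{eq:jump} into \eqref{eq:four} gives \eqref{eq:J} and \eqref{eq:rho}.

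The function $\rho$ is smooth because $f''$ vanishes to infinite order at each $x_i$, and $g''$ does so at each $y_i$.
\end{proof}

The second kind is a square with a notch in its lower right corner. It will make the final correction possible.

\begin{lemma}\label{lem:notch}
Let $P_*=(x_*,y_*)$ be a flat point of $\tilde\Gamma$, and put $m_*=\tilde m(P_*)$. Let $H_*$ be the mirror image of the L-shape \eqref{eq:L} with $(p_1,p_2)=P_*$, $\alpha=2-x_*$ and $\beta=2-y_*$. Then $H_*$ is regular and
\[
\mu_{H_*}=8\delta_{1/2}-\frac{(m_*x_*+y_*)^2}{m_*}\,\delta_1+\rho_*(s)\,ds,
\]
where $\rho_*\in C_c^\infty(0,\infty)$ is given by
\begin{equation}\label{eq:rhostar}
\rho_*(s)=\big(x_*^3\tilde f''(x_*s)+y_*^3\tilde g''(y_*s)\big)\,1_{(1,\infty)}(s).
\end{equation}
\end{lemma}

\begin{proof}
Reflect both $K$ and $H_*$, and form $C$ and $\Phi$ from the reflected body. For $s\le1$ the point $sP_*$ is not in $\inter C$, so $R_s$ misses $\inter C$. For $s\ge1$, each corner of $R_s$ other than $sP_*$ has a negative coordinate. Therefore $a_{H_*}(s)=(2s-1)_+^2-\Phi(sP_*)$ for all $s>0$. The claim follows from \eqref{eq:third} and \eqref{eq:jump}.
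\end{proof}

\section{Carpets with prescribed holes}\label{sec:carpets}

A \emph{square of level $k$} is a closed square of the grid $b^{-k}\Z^2$. Consider finitely many holes whose closures are pairwise disjoint and lie in $\inter U$. Suppose that the rest of $U$ is divided into finitely many nonoverlapping squares $S_iU$ of levels $k_i\ge1$, where the $S_i$ are homotheties, and that
\begin{equation}\label{eq:carpet}
\sum_iN^{-k_i}=1,\qquad \gcd\nolimits_i k_i=1 .
\end{equation}
We then call the self-similar set of the maps $S_i$ a \emph{carpet} with the given holes. It is lattice, it satisfies the open set condition with $O=\inter U$, and it has dimension $d$.

The next criterion comes from the usual renewal argument; compare \cite{Ga,KPW} for the Euclidean case.

\begin{proposition}\label{prop:crit}
Let $K$ be admissible, let $Q=-K$, and let $F$ be a carpet whose holes $H_j$ are regular. Then $F$ is $Q$-Minkowski measurable if and only if $\nu=\sum_j\nu_{H_j}$ is uniform.
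\end{proposition}

\begin{proof}
Both $\partial U$ and the sets $\partial H_j$ are contained in $\bigcup_iS_i(\partial U)$. Hence they are contained in $F$, and the components of $U\setminus F$ are the sets $S_wH_j$. Their total area is $1$.

A point $z$ lies outside $F\oplus rQ$ exactly when the connected set $z+rK$ misses $F$. This means that $z+rK$ either misses $U$ or lies in one of the sets $S_wH_j$. Since $\lambda_2(U\oplus rQ)=1+O(r)$, we obtain
\begin{equation}\label{eq:tube}
\lambda_2(F\oplus rQ)=\sum_wr_w^2\,v(r/r_w)+O(r),
\end{equation}
where $v(r)=\sum_j\big(\lambda_2(H_j)-r^2a_{H_j}(1/r)\big)$. The function $v$ is nonnegative, and it is positive for large $r$.

A regular hole satisfies $a_H(s)=\frac12\int(s-t)_+^2\,\mu_H(dt)$, and therefore $\lambda_2(H)=\frac12\mu_H((0,\infty))$. Thus
\[
v(r)=\sum_j\int\gamma(rt)\,\mu_{H_j}(dt),\qquad \gamma(u)=\tfrac12\big(1-(1-u)_+^2\big).
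\]
In particular, $W(r)=r^{d-2}v(r)$ is $O(\min\{r^{d-1},r^{d-2}\})$.

Let $u_k$ be the number of words $w$ with $r_w=b^{-k}$. Then $u_0=1$ and $u_k=\sum_iu_{k-k_i}$ for $k\ge1$. By \eqref{eq:carpet} and the discrete renewal theorem \cite[Chapter~XIII]{Fe}, the sequence $u_kN^{-k}$ converges to $\ell=(\sum_ik_iN^{-k_i})^{-1}>0$. Now \eqref{eq:tube} and the bound on $W$ give, as $r\to0_+$,
\[
r^{d-2}\lambda_2(F\oplus rQ)=\sum_{k\ge0}u_kN^{-k}W(b^kr)+o(1)=\ell\,p(r)+o(1).
\]
Here $p$ is the positive continuous function on $\T$ given by
\[
p(r)=\sum_{k\in\Z}W(b^kr)=\int_\T\Theta(rt)\,\nu(dt),\qquad
\Theta(u)=\sum_{k\in\Z}(b^ku)^{d-2}\gamma(b^ku).
\]
So $F$ is $Q$-Minkowski measurable if and only if $p$ is constant. With $z=d-2+i\theta$, the Fourier coefficients of $\Theta$ are
\[
\int_0^\infty u^{z-1}\gamma(u)\,du=-\frac1{z(z+1)(z+2)}\neq0 .
\]
Hence $p$ is constant if and only if $\nu$ is uniform.
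\end{proof}

Prescribing the dimension puts no restriction on the shapes and the relative frequencies of the holes.

\begin{proposition}\label{prop:real}
Let $H_1,\dots,H_J$ be rational holes, with repetitions allowed. There are $\tau>0$, an integer $M\ge1$ and a carpet whose holes consist of $M$ translates of $\tau H_j$ for each $j$.
\end{proposition}

\begin{proof}
After a common dilation, the holes have integer vertices. Put $A=\sum_j\lambda_2(H_j)$ and $G=b^2-N$. For a finite family of squares with levels $k_i$, we call $\sigma=\sum_iN^{-k_i}$ its \emph{weight}. We first place the holes so that their complement has very small weight. Then we raise the weight to $1$ by subdividing squares.

\emph{Step 1: placing the holes.} Every hole tiles the plane by translations. For the L-shape \eqref{eq:L} one can use the lattice generated by $(\alpha,\beta)$ and $(\alpha+p_1,-p_2)$.

Divide $U$ into vertical strips $U_j$ of widths $\lambda_2(H_j)/A$. Let $\tau=b^{-l}$ with $l$ large, and let $0<\eta\le\tau$. The constants implied by $O(\cdot)$ below do not depend on $\tau$ or $\eta$. For each $j$, tile the plane by translates of $(1+\eta)\tau H_j$. Then $U_j$ contains $A^{-1}\tau^{-2}+O(\tau^{-1})$ of these tiles and meets $O(\tau^{-1})$ further ones. We can therefore select the same number
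\[
M=A^{-1}\tau^{-2}+O(\tau^{-1})
\]
of tiles inside every strip, with $M$ divisible by $G$. The rest of $U$ is covered by the closures of $O(\tau^{-1})$ tiles, which we call \emph{spare}.

Each hole is a union of at most two open rectangles with a common point. Shrinking a selected tile about such a point gives a translate of $\tau H_j$ whose closure lies in the open tile. Move this translate slightly, so that its vertices lie in $b^{-k_0}\Z^2$ for a common large $k_0$ and its closure still lies in the tile. These translates are our holes. We may assume that every point in the closure of a selected tile is within distance $c\eta\tau$ of a hole, where $c$ depends only on the $H_j$.

\emph{Step 2: the weight of the complement.} Let $R$ be the complement of the holes in $U$. Then $\lambda_2(R)=1-MA\tau^2=O(\tau)$. Divide $R$ into maximal grid squares, all of level at most $k_0$, and let $n_k$ be the number of those of level $k$. For $k\le l$ we use the area bound $n_k=O(\tau b^{2k})$.

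Let $k>l$. The parent of a maximal square meets the boundary of a hole, and the boundary of one hole meets $O(\tau b^k)$ squares of level $k-1$. There are $O(\tau^{-2})$ holes, so $n_k=O(\tau^{-1}b^k)$.

If in addition $b^{-k}>2c\eta\tau$, then the centre of a square of level $k$ in $R$ cannot lie in the closure of a selected tile. It therefore lies in the closure of a spare tile. Only $O(\tau^{-1})$ holes are within distance $O(\tau)$ of spare tiles, so in this range $n_k=O(b^k)$.

Since $N=b^d$ and $1<d<2$, summation over the three ranges gives
\[
\sigma=\sum_kn_kN^{-k}=O(\tau^{d-1})+O\big(\tau^{-1}(\eta\tau)^{d-1}\big).
\]
Choose first $\tau$ and then $\eta$ so small that $(1+G)\sigma<1$.

We also need a congruence. Since $N\equiv b^2\pmod G$,
\[
N^{k_0}(1-\sigma)\equiv b^{2k_0}-\sum_kn_kb^{2(k_0-k)}\pmod G .
\]
The right-hand side counts the squares of level $k_0$ in the closures of the holes. It is a multiple of $M$, and hence of $G$. Thus $1-\sigma\in GN^{-k_0}\Z$.

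\emph{Step 3: raising the weight.} Replacing a square of level $k$ by its $b^2$ children increases the weight by $GN^{-k-1}$.

Let $k'$ be the largest level present. Subdivide one square of level $k'$, then one of its children, and so on, until a level $k''\ge\max\{k_0,k'+3\}$ is reached. The weight grows by less than $GN^{-k'}\le G\sigma$, so it is still less than $1$. Its deficit from $1$ is a multiple of $GN^{-k''}$.

Now subdivide the squares of level $k''$ one at a time, then those of level $k''+1$, and so on. Before each step, the deficit is an integer multiple of the next increment. If the process never stopped, the weight would tend to infinity, because $b^2>N$. So the weight equals $1$ after finitely many steps, and we stop there. Squares of the consecutive levels $k'+1$ and $k'+2$ are still present, which gives \eqref{eq:carpet}.
\end{proof}

\section{Construction in the plane}\label{sec:plane}

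By Propositions~\ref{prop:crit} and~\ref{prop:real}, it is enough to find an admissible body and finitely many regular rational holes whose measures $\nu_H$ have a uniform sum. We begin by preparing the body. A point of $\Gamma$ or $\tilde\Gamma$ is called \emph{rational} if its coordinates and the slope of its tangent are rational.

\begin{lemma}\label{lem:body}
Arbitrarily close to any normalized convex body $K_0$ there is an admissible body $K$, centrally symmetric if $K_0$ is, with the following properties.
\begin{enumerate}
\item[(i)] There are rational flat points $P_0,P_0',P_1,P_2\in\Gamma$ such that Lemma~\ref{lem:three} applies to $L=L(P_0,P_1,P_2)$ and to $L'=L(P_0',P_1,P_2)$, with $J_1>J_0$ in both cases.
\item[(ii)] The values $q$ and $q'$ of $s_1$ for $L$ and $L'$ satisfy $q^{j-1}q'=b^k$ for some integers $j,k\ge2$.
\item[(iii)] There are a rational flat point $P_*=(x_*,y_*)\in\tilde\Gamma$ and a number $\xi>x_*$ such that $\tilde f''>0$ on $[\xi,b^4\xi]$.
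\item[(iv)] No Fourier coefficient of the absolutely continuous part of $\nu_L$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
By approximation and renormalization we may assume that $\partial K_0$ is $C^\infty$ with positive curvature. We first choose points on $\partial K_0$, using the notation of Subsection~\ref{sub:norm} and the formulas of Lemma~\ref{lem:three} for this body.

Take any $P_0\in\Gamma$. By convexity, $x_0/\bar x+y_0/\bar y\le1$. Since $\bar x,\bar y<1$, this gives
\[
\bar y(1-x_0)>y_0,\qquad \bar x(1-y_0)>x_0 .
\]
Thus \eqref{eq:pos} holds when $P_1$ is close to $(0,\bar y)$ and $P_2$ is close to $(\bar x,0)$. As $P_1\to(0,\bar y)$ we have $m_1\to\infty$, so $J_1\ge m_1\alpha^2-2\to\infty$, while $J_0$ does not depend on $P_1$. Fix $P_1$ and $P_2$ with rational abscissas such that $x_1<x_0<x_2$, condition \eqref{eq:pos} holds, and $J_1>J_0$.

These strict inequalities persist when $P_0$ varies in a small open arc. Then $s_1=(1-x_1)/(1-x_0)$ varies in an open interval $I\subset(1,\infty)$. Choose $j,k\ge2$ with $b^{k/j}\in I$. Then choose a rational $q\in I$ so close to $b^{k/j}$ that $q'=b^kq^{1-j}\in I$. From now on, $P_0$ and $P_0'$ are the points of the arc that correspond to $q$ and $q'$. Their abscissas are rational.

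Mark the points $P_0,P_0',P_1,P_2$ and the four points of $K_0\cap\partial U$. Mark also finitely many further points, so that consecutive marked points are very close. Finally, mark the point of $\partial K_0$ that corresponds to a point $P_*\in\tilde\Gamma$ chosen as follows: $x_*$ is rational, and $b^5x_*$ is smaller than $\bar x$ for the mirror image and than the abscissas of all other marked points of $\tilde\Gamma$. In the symmetric case we mark all antipodes as well and perform every later modification symmetrically.

The tangents at the marked points bound a convex polygon, each of whose edges contains one marked point in its relative interior. Change the ordinates and the tangent slopes of $P_0,P_0',P_1,P_2,P_*$ slightly, so that they become rational. This preserves the description of the polygon, the strict inequalities above and the numbers $q,q'$.

Now join consecutive marked points by smooth arcs that have the prescribed tangents, are flat at both ends, and have positive curvature in between. Such an arc is the graph of a function over the chord. The boundary data prescribe only the integral of its second derivative, which is positive, and the barycentre of that second derivative, which is an interior point of the chord. Both can be realized by a smooth function that is positive inside the interval and vanishes to infinite order at its ends.

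The resulting body $K$ is admissible. It is close to $K_0$, since it lies between the inscribed and the circumscribed polygon. It satisfies (i) and (ii), and it satisfies (iii) with any $\xi\in(x_*,bx_*)$.

To obtain (iv), choose a compact interval in $(y_1,\bar y)$ on which $g''>0$. Let $X$ be the Fr\'echet space of smooth real functions supported in this interval. If $\psi\in X$ is small, replacing $g$ by $g+\psi$ preserves admissibility and (i)--(iii). In \eqref{eq:rho} it adds the term $p_2^3\psi''(p_2s)$ and changes nothing else. Hence, with $z=2-d+i\theta$, the Fourier coefficient $\int s^z\rho(s)\,ds$ changes by
\[
p_2^{2-z}\,z(z-1)\int y^{z-2}\psi(y)\,dy .
\]
This is a nonzero continuous linear functional of $\psi$, because $0<\operatorname{Re}z<1$. So each of the countably many coefficients vanishes only on a closed nowhere dense subset of $X$. By Baire's theorem, there are arbitrarily small $\psi$ for which none of them vanishes.
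\end{proof}

Fix a body $K$ as in Lemma~\ref{lem:body}, and let $H_*$ be the hole that Lemma~\ref{lem:notch} associates with $P_*$. The holes $L$, $L'$ and $H_*$ are rational. Let $\cC$ be the set of all finite sums $\sum_ic_i\nu_{H_i}$, where the $c_i\ge0$ are rational and each $H_i$ is a rational dilate of $L$, of $L'$ or of the unit square.

We call a signed measure $\nu$ on $\T$ \emph{rational} if it is the sum of a measure with a $C^\infty$ density $h_\nu$ and finitely many atoms, where each atom is located at the class of a rational number $t$ and has mass in $t^{2-d}\Q$. This condition does not depend on the representative $t$, because $b^{2-d}=b^2/N$ is rational. By Section~\ref{sec:holes}, the measure $\nu_{H_*}$ and all members of $\cC$ are rational.

\begin{lemma}\label{lem:atoms}
Let $\nu$ be a rational measure.
\begin{enumerate}
\item[(i)] If $\nu$ has no positive atoms, there is a purely atomic $\omega\in\cC$ such that $\nu+\omega$ has no atoms.
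\item[(ii)] There is $\omega\in\cC$ such that neither $\omega$ nor $\nu+\omega$ has positive atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:square}, the square of side $1/t$ has $\nu_H=2t^{-2}\,t^{2-d}\delta_t$. For rational $t$, positive rational multiples of these measures cancel any negative atom of a rational measure. This proves (i).

For (ii), put $q_1=\dots=q_{j-1}=q$ and $q_j=q'$. Let $t_0=1$ and $t_i=q_1\cdots q_i$. By Lemma~\ref{lem:body}~(ii), $t_j$ and $t_0$ are the same point of $\T$. Put $L_i=t_{i-1}^{-1}L$ for $1\le i<j$, and $L_j=t_{j-1}^{-1}L'$. By Lemma~\ref{lem:three} and \eqref{eq:scale}, the atomic part of $\nu_{L_i}$ is at most
\[
A_i\delta_{t_{i-1}}-B_i\delta_{t_i},\qquad\text{where}\quad A_i>0,\quad \frac{B_i}{A_i}=q_i^{2-d}\,\frac{J_1}{J_0}>1 .
\]
Here $J_0$ and $J_1$ belong to $L$ or $L'$, as appropriate.

Choose rational $c_i>0$ so close to $1/A_i$ that $c_iB_i>c_{i+1}A_{i+1}$ for all $i$, with indices read modulo $j$. Then $\omega_0=\sum_ic_i\nu_{L_i}\in\cC$ has no positive atoms, and it has a negative atom at the class of $1$. Dilating all the $L_i$ by a common rational factor moves this negative atom to any prescribed rational class. Take one such dilate of $\omega_0$ for each positive atom of $\nu$, and let $\omega$ be a sufficiently large integer multiple of their sum.
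\end{proof}

Let $\cA$ be the set of densities of those members of $\cC$ that have no atoms.

\begin{lemma}\label{lem:dense}
The functions $h+c$, with $h\in\cA$ and $c\in\R$, are uniformly dense in the space of continuous real functions on $\T$.
\end{lemma}

\begin{proof}
Let $\cB$ be the uniform closure of this set of functions. It is a convex cone, since $\cA$ is closed under addition and under multiplication by positive rationals. By \eqref{eq:scale}, $\cB$ is invariant under the rotations $t\mapsto\tau t$ with rational $\tau$, and hence under all rotations of $\T$.

Let $h\in\cA$ have mean value $\bar h$. Since $h$ is smooth, its Fourier coefficients decay faster than any power. Therefore
\[
\sum_{i=0}^{M-1}h(b^{i/M}t)-M\bar h\longrightarrow0\qquad\text{uniformly as }M\to\infty .
\]
Separating the term $i=0$ shows that $-h\in\cB$. Thus $\cB$ is a linear space.

Apply Lemma~\ref{lem:atoms}~(ii) to $\nu_L$, and let $\omega$ be the resulting measure. By Lemma~\ref{lem:atoms}~(i), both $h_\omega$ and $h_\omega+h_{\nu_L}$ belong to $\cA$. Hence $h_{\nu_L}\in\cB$. As a closed rotation invariant linear space, $\cB$ contains the convolution of $h_{\nu_L}$ with every real trigonometric polynomial. By Lemma~\ref{lem:body}~(iv), every real trigonometric polynomial is such a convolution.
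\end{proof}

The next lemma turns an approximate solution into an exact one.

\begin{lemma}\label{lem:correct}
There is a constant $c_*$ with the following property. For every smooth real function $e$ on $\T$ there is $\psi\in C_c^\infty(\xi,b^4\xi)$ with $\|\psi''\|_\infty\le c_*\|e\|_\infty$ and
\begin{equation}\label{eq:linear}
\sum_{k\in\Z}(b^kt)^{3-d}\,x_*^3\,\psi''(x_*b^kt)=e(t),\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\xi,b^2\xi)$ with $\sum_k\zeta(b^kx)=1$ for all $x>0$. The numbers $1$, $b^{d-2}$ and $b^{d-1}$ are distinct, so the Vandermonde system
\[
\sum_{i=0}^2c_i=1,\qquad\sum_{i=0}^2c_ib^{i(d-2)}=0,\qquad\sum_{i=0}^2c_ib^{i(d-1)}=0
\]
has a solution. Define
\[
w_0(x)=x_*^{-d}\zeta(x)\,e(x/x_*),\qquad
\phi(x)=x^{d-3}\sum_{i=0}^2c_i\,w_0(b^{-i}x).
\]
Then $\phi\in C_c^\infty(\xi,b^4\xi)$, and $\|\phi\|_\infty\le c_*\|e\|_\infty$ with $c_*$ independent of $e$. The second and third equations of the system give $\int\phi(x)\,dx=\int x\phi(x)\,dx=0$. Hence $\phi=\psi''$ for some $\psi\in C_c^\infty(\xi,b^4\xi)$. By the first equation, the left-hand side of \eqref{eq:linear} equals $x_*^d\sum_kw_0(b^kx_*t)=e(t)$.
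\end{proof}

\begin{theorem}\label{thm:plane}
Let $Q_0\subset\R^2$ be a convex body. Arbitrarily close to $Q_0$ there is a strictly convex body $Q$ with $C^\infty$ boundary, origin-symmetric if $Q_0$ is, with the following property. There is a self-similar set $F\subset\R^2$ of dimension $d=\log N/\log b$, generated by homotheties that satisfy the open set condition and whose ratios are powers of $1/b$, such that $\cM_Q^d(F)$ exists and is positive and finite.
\end{theorem}

\begin{proof}
After a linear change of coordinates, a translate $K_0$ of $-Q_0$ is normalized. Choose $K$ close to $K_0$ as in Lemma~\ref{lem:body}.

By both parts of Lemma~\ref{lem:atoms}, there is $\omega_1\in\cC$ such that $\nu_{H_*}+\omega_1$ has no atoms. Let $\eta>0$. Apply Lemma~\ref{lem:dense} to the negative of the density of this measure. We obtain an atom-free $\omega_2\in\cC$ and $c\in\R$ such that
\begin{equation}\label{eq:almost}
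\nu_{H_*}+\omega_1+\omega_2=\big(c-e(t)\big)\frac{dt}t,\qquad e\in C^\infty(\T),\quad\|e\|_\infty<\eta .
\end{equation}

Take $\psi$ from Lemma~\ref{lem:correct}, and change the lower right arc of $\partial K$ by replacing $\tilde f$ with $\tilde f+\psi$. In the symmetric case, change the upper left arc accordingly. Neither $c_*$ nor the positive minimum of $\tilde f''$ on $[\xi,b^4\xi]$ depends on $\eta$. So, for small $\eta$, the new body $K'$ is admissible and as close to $K$ as we wish.

We keep all the holes and recompute their measures with $K'$ in place of $K$. The measures of squares and of dilates of $L$ and $L'$ depend only on the lower left arc $\Gamma$, which has not changed. Thus $\omega_1$ and $\omega_2$ stay the same.

The arc $\tilde\Gamma$ has changed only where $x>\xi>x_*$. So $P_*$ is still a flat point with the same tangent, and $\tilde g$ is unchanged on $[y_*,\infty)$. By Lemma~\ref{lem:notch}, the only change in $\mu_{H_*}$ is the added term $x_*^3\psi''(x_*s)\,ds$. By \eqref{eq:linear}, this adds exactly $e(t)\,dt/t$ to $\nu_{H_*}$.

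For the body $K'$, the left-hand side of \eqref{eq:almost} is therefore uniform. Clearing denominators, we obtain a finite list of regular rational holes whose measures have a uniform sum. Let $F$ be the carpet that Proposition~\ref{prop:real} provides for this list. By \eqref{eq:scale}, the measures of its holes also have a uniform sum. Proposition~\ref{prop:crit} shows that $F$ is $(-K')$-Minkowski measurable, of dimension $d$. Undoing the translation and the change of coordinates gives the required $Q$ and $F$.
\end{proof}

\section{Higher dimensions and lower-dimensional structuring elements}\label{sec:higher}

For the product of a carpet and a cube, the content depends only on a planar projection of $Q$. This leads to the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $Q_0\subset\R^n$ be a compact convex set of dimension at least two with $0$ in its relative interior. Let $0<\ep<1$, and let $b,N$ be integers with $2\le b<N<b^2$. Then there are a compact convex set $Q$ and a self-similar set $F\subset\R^n$ with the following properties.
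\begin{enumerate}
\item[(i)] We have $(1-\ep)Q_0\subset Q\subset(1+\ep)Q_0$. The relative boundary of $Q$ is $C^\infty$, and $Q$ is origin-symmetric if $Q_0$ is.
\item[(ii)] The set $F$ is generated by homotheties that satisfy the open set condition and whose ratios are powers of $1/b$. Its dimension is $D=n-2+\log N/\log b$.
\item[(iii)] The content $\cM_Q^D(F)$ exists and is positive and finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be the linear span of $Q_0$. Choose coordinates in which the projection $\pi$ onto the first two coordinates maps $V$ onto $\R^2$. Theorem~\ref{thm:plane}, applied to $(1-\ep/2)\pi Q_0$, gives a smooth convex body $Q'$ with
\[
(1-\ep)\pi Q_0\subset Q'\subset\pi Q_0
\]
and a $Q'$-Minkowski measurable self-similar set $F'\subset\R^2$. Choose also a convex body $Q_1$ in $V$ with $C^\infty$ boundary and $(1+\ep/2)Q_0\subset Q_1\subset(1+\ep)Q_0$. If $Q_0$ is origin-symmetric, we take both $Q'$ and $Q_1$ origin-symmetric.

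Let $\chi:[0,\infty)\to[0,\infty)$ be smooth and convex, with $\chi=0$ on $[0,(1+\ep/2)^{-1}]$ and $\chi(1)=1$. Writing $\|\cdot\|_{Q'}$ and $\|\cdot\|_{Q_1}$ for the gauge functions, put
\[
Q=\big\{z\in V:\ \chi(\|\pi z\|_{Q'})+\chi(\|z\|_{Q_1})\le1\big\}.
\]
The defining function is convex and smooth on $V$, and it vanishes at $0$. Its gradient is therefore nonzero where its value is $1$, so $Q$ has a $C^\infty$ relative boundary. Moreover,
\[
Q_0\cap\pi^{-1}Q'\subset Q\subset Q_1\cap\pi^{-1}Q' .
\]
These inclusions give (i), and they show that $\pi Q=Q'$.

Let $F=F'\times[0,1]^{n-2}$. Combine each generating map of $F'$ of ratio $b^{-k}$ with the $b^{k(n-2)}$ homotheties that map the cube onto its grid subcubes of side $b^{-k}$. The resulting homotheties generate $F$, and they satisfy (ii).

Finally, choose $R>0$ with $Q\subset\R^2\times[-R,R]^{n-2}$. Since $\pi Q=Q'$, for small $r$ we have
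\[
(F'\oplus rQ')\times[Rr,1-Rr]^{n-2}\subset F\oplus rQ\subset(F'\oplus rQ')\times[-Rr,1+Rr]^{n-2}.
\]
As $n-D=2-d$, it follows that $\cM_Q^D(F)=\cM^d_{Q'}(F')$. This proves (iii).
\end{proof}

The numbers $\log N/\log b$ with $2\le b<N<b^2$ are dense in $(1,2)$. Hence the dimensions covered by Theorem~\ref{thm:main} are dense in $(n-1,n)$.

\begin{corollary}\label{cor}
The lattice conjecture holds for the unit ball of every norm on $\R^n$ if and only if $n=1$. For $n\ge2$, the smooth norms for which it fails are dense among all norms.
\end{corollary}

\begin{proof}
Every norm on $\R$ is a multiple of the absolute value. By \cite{KW}, no lattice self-similar subset of $\R$ with the open set condition and dimension in $(0,1)$ is Minkowski measurable. For $n\ge2$, apply Theorem~\ref{thm:main} to the unit ball of a given norm.
\end{proof}

\section{Examples}\label{sec:examples}

\paragraph{Example 1}
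Apply Theorem~\ref{thm:plane} with $Q_0=B^2$, $b=2$ and $N=3$. For every $\ep>0$ we obtain a smooth, strictly convex norm $\|\cdot\|_Q$ on the plane with
\[
(1-\ep)\|x\|\le\|x\|_Q\le(1+\ep)\|x\|,\qquad x\in\R^2,
\]
where $\|\cdot\|$ is the Euclidean norm. In this norm, some lattice self-similar set with dyadic ratios and dimension $\log3/\log2$ is Minkowski measurable. The Sierpi\'nski gasket also has dyadic ratios and this dimension, but by \cite{Fr25} it is not Minkowski measurable in any norm. So, in a fixed normed plane, measurability is not determined by the dimension and the group generated by the contraction ratios.

\medskip
\paragraph{Example 2}
For a fixed self-similar set, the existence of the content can be destroyed by an arbitrarily small smooth change of the structuring element. In the proof of Theorem~\ref{thm:plane}, apply Lemma~\ref{lem:correct} to
\[
e(t)+\vartheta\cos(2\pi\log t/\log b)
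\]
in place of $e$, and keep the same set $F$. For small $\vartheta$ this gives a smooth family of strictly convex $C^\infty$ bodies $Q^\vartheta$, all origin-symmetric if $Q_0$ is. The sum of the measures of the holes of $F$ is uniform only for $\vartheta=0$. By Proposition~\ref{prop:crit}, $F$ is $Q^\vartheta$-Minkowski measurable if and only if $\vartheta=0$.

\end{document}
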